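# Induced involutions on Nikulin orbifolds exchange two copies of $D_4$ or $D_6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symplectic action of a group of order 4 on a K3$^{[2]}$-type manifold induces an involution on a Nikulin orbifold. Piroddi determined its action on cohomology from coordinate computations in the K3 lattice. We give a short proof which yields a normal form: the involution exchanges two orthogonal summands, both $D_4$ or both $D_6$, and fixes their complement. We recover her invariant lattices, her gluing, and her criterion for the existence of standard involutions.

## 1. Results

Root lattices are negative definite, $U$ is the hyperbolic plane, and $L(m)$ is $L$ with its form multiplied by $m$. If $L$ has an involution $\iota$, we write $L^\pm$ for the invariant and anti-invariant sublattices, and $x^\pm=(x\pm\iota x)/2$. For even lattices $R,K$, put
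$$[R;K]=R\oplus R\oplus K,\qquad \iota(a,b,u)=(b,a,u).$$
Then $[R;K]^+\cong R(2)\oplus K$ and $[R;K]^-\cong R(2)$.

Let a group $G$ of order 4 act faithfully and symplectically on a K3$^{[2]}$-type manifold $X$, and let $i\in G$ be an involution. The *Nikulin orbifold* $Y$ is the blow-up of $X/i$ along its singular surface. The group $G/\langle i\rangle$ gives the *induced involution* $\iota$ of $Y$.

**Theorem A.** *As a lattice with involution, $H^2(Y,\mathbb Z)$ is isomorphic to*
$$\Lambda_6=[D_6;\ \langle2\rangle^3\oplus\langle-2\rangle]\quad\text{if }G=\mathbb Z/4,$$
$$\Lambda_4=[D_4;\ U^2\oplus U(2)\oplus\langle-2\rangle^2]\quad\text{if }G=(\mathbb Z/2)^2.$$
*The coinvariant lattices are $D_6(2)$ and $D_4(2)$. The invariant lattices are, respectively,*
$$P_6=U(2)^3\oplus\langle-4\rangle^2\oplus\langle-2\rangle^2,\qquad P_4=U^2\oplus U(2)\oplus D_4(2)\oplus\langle-2\rangle^2 .$$
*They are glued by the vectors of [P, Lemma 2.3.4], listed in §3.*

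A *Nikulin-type orbifold* $N$ is a deformation of a Nikulin orbifold. An involution of $N$ is *standard* if it deforms, together with $N$, to an induced one. An embedding $D_k(2)\subset H^2(N,\mathbb Z)$, with $k=4$ or $6$, satisfies Piroddi's condition $(\star)$ if its orthogonal complement is $P_k$, with the gluing just mentioned.

**Theorem B.** *Let $N$ be a Nikulin-type orbifold, and let $D_k(2)\subset NS(N)$ satisfy $(\star)$.*

1. *$N$ has a bimeromorphic symplectic involution which is biregular and standard on a Nikulin-type orbifold bimeromorphic to $N$.*
2. *$N$ itself has a biregular standard involution with this coinvariant lattice if and only if some Kähler class is orthogonal to $D_k(2)$.*

**Previous work.** The invariant lattices, coinvariant lattices and gluing are the main result of Piroddi [P, Proposition 2.3.1 and Lemma 2.3.4]. Her proof rests on two companion papers [P1, P2]. They compute the action of each group on the K3 lattice in coordinates and push it to the quotient. The existence criterion is [P, Theorem 2.3.6 and Remark 2.3.7]. Brandhorst, Menet and Muller [BMM] have classified, by computer, all finite order symplectic automorphisms of Nikulin-type orbifolds, and identified the standard ones.

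The criterion is stated in [P] without a change of bimeromorphic model. We show in §5 that this change is unavoidable if the involution is to be biregular.

**What is new.** The contribution is the normal forms $\Lambda_k$ and their proof, which occupies §2. We never compute the action of $G$ on a K3 lattice. We start instead from Morrison's normal form $[E_8;U^3]$ for the residual involution on a quotient K3 surface. Removing exceptional curves one orbit at a time gives the chain of root complements
$$E_8\supset E_7\supset D_6\supset D_4\oplus A_1 .$$
This handles both groups, both eigenlattices and the gluing together. Section 3 only translates the answer into Piroddi's coordinates. No result of [P, P1, P2], and no part of the classification in [BMM], is used.

## 2. The normal form

We use four known facts. The first three are also the starting point of Piroddi's proof.

**(F1)** The pair $(X,G)$ deforms to $(S^{[2]},G)$, where $G$ acts symplectically on a K3 surface $S$. This follows from [HM] and [Mo, Theorem 2.5]. (The classification in [HM] is computer-assisted. We use only this qualitative consequence.)

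**(F2)** A symplectic involution $i$ of a K3 surface $S$ has eight fixed points, and $H^2(S,\mathbb Z)\cong[E_8;U^3]$. The minimal resolution $Z$ of $S/i$ is a K3 surface, and the sum of its eight exceptional curves is divisible by 2. Push-forward identifies their orthogonal complement $T\subset H^2(Z,\mathbb Z)$ with $H^2(S,\mathbb Z)/H^2(S,\mathbb Z)^-$, equipped with the form $x\cdot y+x\cdot iy$. See [Ni], [Mor] and [vGS, §1].

**(F3)** For $X=S^{[2]}$, push-forward embeds this same quotient lattice as an orthogonal summand of $H^2(Y,\mathbb Z)$. Its complement is $\langle-2\rangle^2$, spanned over $\mathbb Q$ by the exceptional divisor of $Y\to X/i$ and the class coming from the diagonal. See [Me1] and [MR2, Theorem 3.6].

**(F4)** *Eichler's criterion* [GHS, Proposition 3.3]. Let $M$ be an even lattice containing $U^2$. Two primitive vectors of $M^*$ with the same square and the same class in $M^*/M$ are related by an isometry of $M$ acting trivially on $M^*/M$.

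### Reduction to a surface

A deformation of $(X,G)$ gives a deformation of $(Y,\iota)$, so by (F1) we may take $X=S^{[2]}$. The group $G/\langle i\rangle$ acts on $Z$ by a symplectic involution, again denoted $\iota$. Put $H=H^2(Z,\mathbb Z)$.

The two push-forwards commute with $G$, and the two divisor classes in (F3) are invariant. Applying (F2) also to $(Z,\iota)$, we obtain equivariant isometries
$$H^2(Y,\mathbb Z)\cong T\oplus\langle-2\rangle^2,\qquad T\subset H\cong[E_8;U^3],\tag{1}$$
where $\iota$ acts trivially on $\langle-2\rangle^2$.

We choose exceptional curves $n_1,\dots,n_\ell$ on $Z$ as follows.

* If $G=(\mathbb Z/2)^2$, then $G$ fixes no point of $S$, since $SL_2(\mathbb C)$ has only one involution. So $\iota$ exchanges the eight curves in four pairs. Let $\ell=4$ and choose one curve from each pair.
* If $G=\mathbb Z/4$, then $G$ fixes four points, by the holomorphic Lefschetz formula. So there are two exchanged pairs and four invariant curves. Let $\ell=5$, choose $n_1,n_2$ from the two pairs, and let $n_3,n_4,n_5$ be three of the invariant curves.

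### Two lemmas

**Lemma 1.** *The map $H^+\to\mathbb Z^\ell$, $y\mapsto(y\cdot n_j)_j$, is surjective.*

*Proof.* Let $V$ be the rational span of the eight curves. We first show:

$(*)$ *If $x\in H$, $x^2=-2$ and $x^+\in V$, then $\pm x$ is one of the eight curves.*

Since $H^-\subset NS(Z)$, we have $x\in NS(Z)$. By Riemann–Roch we may assume that $x$ is the class of an effective divisor $D$. Remove from $D+\iota D$ all components among the eight curves, and call the remainder $B$. Its class lies in $V$ and meets each curve nonnegatively, so it is a nonpositive combination of the curves. As $B$ is effective, $B=0$. Thus $D$ is supported on the eight disjoint curves, and $D^2=-2$ gives $(*)$.

Taking $y=n_j+\iota n_j$ shows that the image of our map contains $4\mathbb Z^\ell$. If the map is not surjective, some nonempty sum $s$ of distinct $n_j$ therefore pairs evenly with $H^+$. Since $H^+$ is primitive in the unimodular lattice $H$, some $x\in H$ represents the functional $s/2$ on $H^+$. This means that
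$$x+\iota x=s^+.$$

Suppose that $s$ contains $a$ non-invariant and $b$ invariant curves. Subtracting the latter from $s^+$, we find in $H$ a half-sum of $2a$ curves, of square $-a$. So $a$ is even, and $a\ne2$ by $(*)$. Hence either $(a,b)=(4,0)$, or $a=0$ and $1\le b\le3$.

We have $x^-\in\frac12H^-$ and $H^-\cong E_8(2)$. Every class of $E_8/2E_8$ contains a vector of square $0$, $-2$ or $-4$. After adding an element of $H^-$ to $x$, we may thus assume that $(x^-)^2\in\{0,-1,-2\}$. Then $(x^+)^2=-(a+2b)/4$ is an integer. So $(a,b)$ is $(4,0)$ or $(0,2)$, and $(x^+)^2=-1$. As $H$ is even, $x^2=-2$. This contradicts $(*)$, because $x+\iota x$ involves at least two orbits of curves. ∎

**Lemma 2.** *Let $L$ be an even lattice with involution, with $U^2\subset L^+$. Suppose that $n,n'\in L$ satisfy*
$$n^2=n'^2,\qquad n^-=n'^-,\qquad n\cdot L^+=n'\cdot L^+=\mathbb Z .$$
*Then an isometry of $L$ commuting with $\iota$ takes $n$ to $n'$.*

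*Proof.* The vectors $n^+,n'^+$ are primitive in $(L^+)^*$, have the same square, and differ by $n-n'\in L^+$. By (F4), $gn^+=n'^+$ for some $g\in O(L^+)$ acting trivially on $(L^+)^*/L^+$. The required isometry is $x\mapsto gx^++x^-$. It preserves $L$ because $gx^+-x^+\in L^+$. ∎

### Removing the curves

Let $L_j\subset H$ be the orthogonal complement of $n_1,\iota n_1,\dots,n_j,\iota n_j$. Then $n_{j+1}\in L_j$, and Lemma 1 gives
$$n_{j+1}\cdot L_j^+=\mathbb Z\qquad(0\le j<\ell).\tag{2}$$

Suppose that $L_j\cong[R;U^3]$ with $R=E_8$, $E_7$ or $D_6$, and that $n=n_{j+1}$ is not invariant. The class $n-\iota n$ is anti-invariant of square $-4$, so it equals $(r,-r,0)$ for a root $r\in R$. Since $r\cdot R=\mathbb Z$, Lemma 2 lets us assume that $n=(r,0,0)$. Hence $L_{j+1}\cong[r^\perp;U^3]$.

The complement of a root in $E_8$, $E_7$, $D_6$ is $E_7$, $D_6$, $D_4\oplus A_1$, respectively. In particular, for both groups,
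$$L_2\cong[D_6;U^3].$$
Below, $e,f$ denotes a basis of a summand $U$, with $e^2=f^2=0$ and $e\cdot f=1$.

**The case $G=(\mathbb Z/2)^2$.** One more step gives $L_3\cong[D_4\oplus A_1;U^3]$. Write $n_4-\iota n_4=(r,-r,0)$. The sum of the eight curves is divisible by 2, so $n_4\pm\iota n_4$ pair evenly with $L_3$. Thus the root $r$ pairs evenly with $D_4\oplus A_1$, and must generate $A_1$.

By (2) and Lemma 2, we may assume that $n_4=(r,0,f)$. The complement of $(r,0,f)$ and $(0,r,f)$ in $[A_1;U]$ has the basis
$$(0,0,f),\qquad(r,r,2e+f).$$
These vectors are invariant and span $U(2)$. So $T=L_4\cong[D_4;U^2\oplus U(2)]$, and (1) gives $H^2(Y,\mathbb Z)\cong\Lambda_4$.

**The case $G=\mathbb Z/4$.** By (2) and Lemma 2, we may move the invariant class $n_3$ to $e-f$. Thus $L_3\cong[D_6;U^2\oplus\langle2\rangle]$. Doing the same with $n_4$ gives
$$L_4\cong[D_6;U\oplus\langle2\rangle^2].$$
Let $n=n_5$ and $c$ be the two remaining curves. Again $n+c$ pairs evenly with $L_4$. So if $x\in L_4$ and $x\cdot n$ is even, the orthogonal projection of $x$ to $\mathbb Qn+\mathbb Qc$ lies in $\mathbb Zn+\mathbb Zc$. By (1) we get, equivariantly,
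$$\{x\in L_4: x\cdot n\text{ is even}\}=T\oplus\mathbb Zn\oplus\mathbb Zc\cong H^2(Y,\mathbb Z).\tag{3}$$

It therefore suffices to know $n$ modulo 2. Write $n=pe+qf+w$ with $w\in D_6(2)\oplus\langle2\rangle^2$. Since $w$ pairs evenly with $L_4^+$, (2) shows that $p$ or $q$ is odd, say $p$. Put
$$e'=e+w-\tfrac{w^2}{2}f.$$
The invariant vectors $e',f$ span a hyperbolic plane, with orthogonal complement isomorphic to $f^\perp/\mathbb Zf\cong[D_6;\langle2\rangle^2]$.

Modulo $2L_4$, the class $n$ equals $e'$ or $e'+f$. Since $n^2\equiv2\pmod4$, it equals $e'+f$. So the left side of (3) is
$$[D_6;\langle2\rangle^2]\oplus\mathbb Z(e'+f)\oplus\mathbb Z(e'-f)\cong\Lambda_6 .$$
This proves the normal forms. ∎

## 3. Translation into Piroddi's coordinates

Let $d_1,\dots,d_k$ be the standard basis of $D_k(2)$. The Dynkin diagram has edges $13,23,34$, and also $45,56$ if $k=6$. Piroddi's lattice is the overlattice of $D_k(2)\oplus P_k$ generated by the vectors $(d+z)/2$, for the pairs $(d,z)$ in the tables below. In each table the entries $d$ form a basis modulo 2.

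It suffices to find $x_1,\dots,x_k\in P_k$ such that:

* they have the same Gram matrix as the $d_j$;
* they span an orthogonal summand of $P_k$, say with complement $K$;
* the map $d_j\mapsto x_j$ takes each listed $d$ to its $z$ modulo $2P_k$.

Indeed, the overlattice is then $[D_k;K]$. Its two copies of $D_k$ have bases $(x_j+d_j)/2$ and $(x_j-d_j)/2$.

**The case $k=4$.** Let $e_1,\dots,e_4$ be the standard basis of $D_4(2)\subset P_4$.

| $d$ | $d_1+d_2$ | $d_2+d_3$ | $d_2$ | $d_4$ |
|---|---|---|---|---|
| $z$ | $e_2+e_4$ | $e_4$ | $e_1+e_3+e_4$ | $e_2+e_3+e_4$ |

Take
$$x_1=e_1+e_2+e_3,\quad x_2=e_1+e_3+e_4,\quad x_3=-e_1-e_3,\quad x_4=-e_2-e_3-e_4.$$
This is another standard basis of $D_4(2)$, and it satisfies the congruences. So Piroddi's lattice is $\Lambda_4$.

**The case $k=6$.** Let $u_1,u_2;\ v_1,v_2;\ w_1,w_2$ be standard bases of the three copies of $U(2)$. Let $a_1,a_2$ and $b_1,b_2$ be those of $\langle-4\rangle^2$ and $\langle-2\rangle^2$.

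| $d$ | $d_5+d_6$ | $d_5$ | $d_1+d_4+d_6$ | $d_3+d_6$ | $d_2+d_4+d_6$ | $d_1+d_3$ |
|---|---|---|---|---|---|---|
| $z$ | $u_1+u_2+v_2$ | $a_1+u_1+v_2$ | $a_1$ | $v_1$ | $a_2$ | $a_2+v_2$ |

The following vectors have the required Gram matrix and congruences:
$$\begin{aligned}
x_1&=2u_1+u_2-v_1-v_2+a_1-a_2+2b_1,& x_4&=-2u_1-2u_2+v_1-3v_2-a_1+a_2,\\
x_2&=-u_2-v_1-5v_2+2w_1-2w_2+2b_1,& x_5&=-u_1+v_2-a_1,\\
x_3&=2u_1+u_2-v_1+2v_2+a_1,& x_6&=u_2+a_1.
\end{aligned}$$

In the integral lattice $Q=P_6(\frac12)$ they span $D_6$. Its dual is generated over $D_6$ by $(x_1+x_4+x_6)/2$ and $(x_2+x_4+x_6)/2$. Modulo $Q$ these equal $a_1/2$ and $a_2/2$, so they pair integrally with $Q$. Hence $Q$ projects orthogonally into $D_6$, which is therefore a summand.

Both $Q$ and $D_6$ have discriminant group of order 4. The complement is thus unimodular of signature $(3,1)$, so it is $\langle1\rangle^3\oplus\langle-1\rangle$. Hence Piroddi's lattice is $\Lambda_6$.

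This completes the proof of Theorem A. It also shows that $(\star)$ holds exactly when some isometry $H^2(N,\mathbb Z)\to\Lambda_k$ takes $D_k(2)$ onto $\Lambda_k^-$.

## 4. Proof of Theorem B

Put $\Lambda=\Lambda_k$ and call its involution $\alpha$. Choose an induced pair $(Y,\iota)$ for the corresponding group. Such a pair exists, since both groups act symplectically on the Fermat quartic surface. Theorem A gives a marking $\eta_0:H^2(Y,\mathbb Z)\to\Lambda$ which identifies $\iota^*$ with $\alpha$.

Let $\mathcal M$ be the component of the marked moduli space containing $(Y,\eta_0)$. Let
$$\Omega=\{p\in\mathbb P(\Lambda_{\mathbb C}):p^2=0,\ p\cdot\bar p>0\}$$
be the period domain. We identify cohomology with $\Lambda$ through the markings, and use the following general theory.

**(T1)** Kuranishi families are universal, and their period maps are local isomorphisms [Me2, §3], [BL, §4].

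**(T2)** The period map $\mathcal M\to\Omega$ is surjective. Two points with the same period are bimeromorphic and have the same positive cone. They coincide if they share a Kähler class [Me2, Theorem 1.1], [MR1, Theorem 1.1].

**(T3)** There is a set $\mathcal W\subset\Lambda$ of *wall classes*, of negative square, with the following property. The Kähler cones of the points of $\mathcal M$ over $p$ are exactly the chambers cut in the positive cone by the hyperplanes $w^\perp$, for $w\in\mathcal W\cap p^\perp$. See [MR1, Corollaries 4.8 and 4.14] and [Me2, Proposition 5.5]. These hyperplanes are locally finite, since wall classes have bounded square [MR2, Theorem 1.2].

**(T4)** Automorphisms of a Nikulin-type orbifold act faithfully on $H^2$ [MR2, Proposition 8.1].

**(T5)** The monodromy group is $O^+(\Lambda)$ [BMM, Theorem 1.1], [Na]. So for any marked Nikulin-type orbifold $(N,\eta)$, one of $(N,\pm\eta)$ lies in $\mathcal M$.

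We use a variant of the usual deformation argument; compare the twistor versions in [Mo] and [MR2, §2]. The space $\Omega^+=\Omega\cap\mathbb P(\Lambda^+_{\mathbb C})$ is connected, since $\Lambda^+$ has three positive directions. Let $\mathcal N\subset\mathcal M$ consist of the points with period in $\Omega^+$ and an $\alpha$-invariant Kähler class. Averaging a Kähler class shows that $(Y,\eta_0)\in\mathcal N$.

Changing markings by $\alpha$ fixes $(Y,\eta_0)$, so it preserves $\mathcal M$. By (T2) it fixes each point of $\mathcal N$. By (T4), each such point carries a unique symplectic involution acting as $\alpha$.

*Step 1: $\Lambda^-$ contains no wall class.* On $Y$, this lattice lies in $NS(Y)$ and is orthogonal to a Kähler class. The claim follows from (T3).

*Step 2: $\mathcal N\to\Omega^+$ is surjective.* For $p\in\Omega^+$, the space $V=p^\perp\cap\Lambda^+_{\mathbb R}$ meets the positive cone in a nonempty open subset of $V$. A class orthogonal to both $p$ and $V$ lies in $\Lambda^-$. By Step 1, no wall contains $V$. So $V$ meets a chamber, and (T3) applies.

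*Step 3: the involutions of all points of $\mathcal N$ are standard.* The periods with $p^\perp\cap\Lambda=\Lambda^-$ are dense in $\Omega^+$. They have no walls, so by (T2) and (T3) only one point of $\mathcal N$ lies over each of them.

Partition $\mathcal N$ by the deformation type of the orbifold with its involution. Each part has open image in $\Omega^+$. Indeed, by (T1) the involution extends fibrewise over the part of the Kuranishi space lying over $\Omega^+$, and averaging gives invariant Kähler classes on these fibres.

These open images cover $\Omega^+$ by Step 2. They are disjoint, since an overlap would contain one of the periods just considered. As $\Omega^+$ is connected, there is only one part, that of $(Y,\iota)$.

Now let $N$ be as in Theorem B. By §3 and (T5), there is a marking with $(N,\eta)\in\mathcal M$ and $\eta(D_k(2))=\Lambda^-$. Its period lies in $\Omega^+$. Step 2 gives $(N',\eta')\in\mathcal N$ with the same period. Then $N'$ is bimeromorphic to $N$ by (T2), and has a standard involution by Step 3. This proves part 1.

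If a Kähler class of $N$ is orthogonal to $D_k(2)$, then $(N,\eta)$ itself lies in $\mathcal N$. Conversely, a biregular involution has an invariant Kähler class, which is orthogonal to its coinvariant lattice. This proves part 2. ∎

## 5. The change of model is necessary

**Proposition.** *There is a Nikulin-type orbifold $N$ with $D_4(2)\subset NS(N)$ satisfying $(\star)$, but with no biregular standard involution.*

*Proof.* In $\Lambda=\Lambda_4$ take $w=(a,0,t)$, where $t$ generates a summand $\langle-2\rangle$ and $a=(2,0,0,0)$ in the usual coordinates of $D_4$. Then $w^2=-6$ and $w\cdot\Lambda=2\mathbb Z$. So $w$ is a wall class by [MR2, Theorem 1.2].

The lattice $M=\{x\in\Lambda:x^+\in\mathbb Qw^+\}$ is primitive and negative definite of rank 5. For $x\in M$, the coefficient of $t$ shows that $x^+=mw^+$ with $m\in\mathbb Z$. Thus
$$x^2=-4m^2+(x^-)^2.$$
Since $w^+\notin\Lambda$, all vectors of square $-4$ in $M$ lie in $\Lambda^-$.

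Choose a period $p$ with $p^\perp\cap\Lambda=M$, and a class $\omega_0\perp M$ in its positive cone. For small $\varepsilon>0$, a general class $\omega$ of that cone near $\omega_0-\varepsilon w^-$ satisfies
$$\omega\cdot w>0>\alpha\omega\cdot w .$$
By (T3), there is a marked orbifold $N$ with $NS(N)=M$ on which $\omega$ is Kähler and $\alpha\omega$ is not.

By Theorem A, a standard involution of $N$ would have coinvariant lattice $D_4(2)\subset M$, as $D_6(2)$ has too large a rank. This lattice is generated by vectors of square $-4$, so it would equal $\Lambda^-$. The involution would then act as $\alpha$, which does not preserve the Kähler cone. ∎
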